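\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact results for a contact interacting system with any number of impurities of arbitrary mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of $N$ particles on a circle, with arbitrary masses and an arbitrary repulsive coupling for each pair, is solved exactly. The interaction has zero range: a delta-function is supplemented by channels in which colliding particles travel together as a cluster. The Bethe ansatz wave-functions are proved to form an orthogonal basis, and their norms and secular equation are found. For bosons with one impurity this gives an explicit Hamiltonian having the spectrum proposed by Li and Ma, which the delta-function alone does not have. The energy per length of a mixture of any composition, and the dispersion of an impurity of any mass, are derived in the thermodynamic limit.
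\end{abstract}

\maketitle

The one-dimensional Hamiltonian ($\hbar=1$)
\begin{equation}
H_\delta=-\sum_{j=1}^N\frac{1}{2m_j}\frac{\partial^2}{\partial x_j^2}+\sum_{j<l}g_{jl}\,\delta(x_j-x_l)
\label{delta}
\end{equation}
is solved by the Bethe ansatz when all masses and all couplings are equal \cite{LL,McG65,Yang}. For repulsive bosons on a circle the solutions are known to be complete \cite{Dorlas}. With unequal masses a three-body collision is in general diffractive \cite{McG64}. The known exceptions rest on reflection groups and need special masses, as for certain chains of hard cores \cite{Harshman} or a pair with mass ratio $3:1$ in a box \cite{Liu,Jackson}. There is also a solvable impurity with inverse-square forces, whose couplings are fixed by its mass \cite{CFV}. Li and Ma \cite{LM} proposed a solution of (\ref{delta}) for bosons and one impurity in which the mass ratio and both couplings are free. Their waves, however, cross the impurity with a phase factor and without reflection. They are therefore discontinuous, and are not eigenfunctions of (\ref{delta}). Their secular equation also fails for (\ref{delta}): for one boson and zero total momentum it omits the level of $\sin[2\pi(x_1-x_2)/L]$.

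Discontinuous, purely transmitted waves do occur at integrable defects \cite{defects}, but such defects do not recoil. Another approach lets particles merge on contact. The model of \cite{KST} does so for integer multiples of one mass, and its Bethe ansatz was checked there up to total mass eight. The model of \cite{RA} couples two species of equal mass to an odd-wave molecule. It is the nearest to ours for two particles, but its authors point out that factorization does not extend to three; see also \cite{KP}. We know of no earlier contact interaction that is solvable for all particle numbers with freely chosen masses and couplings.

In this letter we construct one. For any $N\ge2$, any masses $m_j>0$ and any couplings $g_{jl}=g_{lj}>0$, we add cluster channels to (\ref{delta}), with all their parameters fixed by the $m_j$ and $g_{jl}$. We prove that the resulting Hamiltonian has an orthogonal basis of Bethe ansatz eigenfunctions, one for each solution of (\ref{secular}) below. The equation of \cite{LM} is the case of identical bosons and one impurity, for which the Hamiltonian takes the simple form (\ref{impE})--(\ref{impP}). Any number of different impurities, or finite concentrations of several species, are covered as well. We do not diagonalize (\ref{delta}) itself.

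We begin with the internal states of a cluster. Let $C$ be a set of particles and $m_C$ its total mass. Attach to each particle a real variable $V_j$, which will become its velocity, and put
\[
w_{jl}=V_j-V_l,\qquad V_C=\frac1{m_C}\sum_{j\in C}m_jV_j .
\]
For a connected simple graph $\Gamma$ with vertex set $C$, let $r_\Gamma$ be the product of $1/w_{jl}$ over its edges $j<l$. The internal space $W_C$ is the complex span of these rational functions, with the scalar product
\begin{equation}
(r,r')=\int \bar r\,r'\prod_{j<l\in C}\frac{w_{jl}^2}{w_{jl}^2+g_{jl}^2}\,d\sigma_C,
\qquad
\prod_{j\in C}\frac{m_j\,dV_j}{2\pi}=\frac{m_C\,dV_C}{2\pi}\,d\sigma_C .
\label{product}
\end{equation}
The second relation defines the measure $d\sigma_C$ on the velocity differences. For one particle $W_C=\mathbb C$. The integral converges, because for any spanning tree $T$ of $\Gamma$
\begin{equation}
|r_\Gamma|^2\prod_{j<l\in C}\frac{w_{jl}^2}{w_{jl}^2+g_{jl}^2}\le{\rm const}\prod_{(jl)\in T}\frac1{1+w_{jl}^2}.
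\label{tree}
\end{equation}
After multiplication by $\prod_{j<l}w_{jl}$, the space $W_C$ becomes the central zonotopal space of the complete graph. Its dimension is thus the number $|C|^{|C|-2}$ of spanning trees \cite{HR}, although we shall not need this fact.

Now split $C$ into nonempty parts $S$ and $S'=C\setminus S$, with reduced mass $m_{S|S'}=m_Sm_{S'}/m_C$. Let $1_S$ be the indicator vector of $S$, and define
\begin{equation}
R_S\,r=\lim_{\tau\to\infty}\tau\,r(V+\tau1_S),\qquad
\kappa_S^\pm=\prod_{j\in S,\;l\in S'}\Big(1\pm\frac{ig_{jl}}{w_{jl}}\Big).
\end{equation}
We identify $W_S\otimes W_{S'}$ with the span of products of functions. The limit $R_Sr_\Gamma$ vanishes unless exactly one edge of $\Gamma$ joins $S$ to $S'$, and then it deletes that edge, up to a sign. So $R_S$ maps $W_C$ into $W_S\otimes W_{S'}$. For $r\in W_C$, $\xi\in W_S\otimes W_{S'}$ and $j\in C$ we have
\begin{gather}
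(\kappa_S^\pm-1)\,\xi\in W_C,\label{p1}\\
(V_j-V_C)\,r-\sum_{S\ni j}\frac{m_{S'}}{m_C}R_S\,r\in W_C,\label{p2}\\
\big(r,(\kappa_S^+-\kappa_S^-)\,\xi\big)=i\,m_{S|S'}\,(R_S\,r,\xi).\label{p3}
\end{gather}
Here and below, $S$ runs over proper subsets of $C$.

Relation (\ref{p1}) holds because each term joins two connected graphs by at least one edge. For (\ref{p2}) take $r=r_\Gamma$ and a spanning tree $T$ of $\Gamma$. For an edge $e$ of $T$, let $S_e$ be the component of $T-e$ containing $j$. Let $w_e$ be the velocity difference along $e$, with the end in $S_e$ taken first. Evaluation on the vectors $1_{S_e}$ shows that $V_j-V_C=\sum_e(m_{S_e'}/m_C)w_e$. If $\Gamma-e$ is connected, then $w_er_\Gamma\in W_C$ and $R_{S_e}r_\Gamma=0$. Otherwise $w_er_\Gamma=R_{S_e}r_\Gamma$. Every $S\ni j$ with $R_Sr_\Gamma\ne0$ is one of the $S_e$, so (\ref{p2}) follows.

For (\ref{p3}) put $\tau=V_S-V_{S'}$, so that $d\sigma_C=m_{S|S'}\,d\sigma_S\,d\sigma_{S'}\,d\tau/2\pi$. The factors of the weight in (\ref{product}) that link $S$ to $S'$ multiply to $1/(\kappa_S^+\kappa_S^-)$. As functions of $\tau$, the quotient $\bar r/\kappa_S^-$ has all its poles in the upper half-plane, and $\bar r/\kappa_S^+$ has all its poles in the lower one. Both behave as $R_S\bar r/\tau$ at infinity. Hence $\int(\bar r/\kappa_S^--\bar r/\kappa_S^+)\,d\tau=2\pi i\,R_S\bar r$, which gives (\ref{p3}).

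The particles move on a circle of length $L$, and we use periodic functions on $\mathbb R^N$. For $j<l$ and integer $p$, put $\nu_{jl}(x)=p$ if $x_j-x_l=pL$, and $\nu_{jl}(x)=p+\frac12$ if $pL<x_j-x_l<(p+1)L$. The sets on which all $\nu_{jl}$ are constant are convex, and we call them cells. On a cell $F$, the particles that coincide on the circle form clusters $C$ with positions $X_C$. The cell carries the measure $dx=\prod_CdX_C$ and the internal space $W_F=\bigotimes_CW_C$.

A state $f$ assigns a vector $f(x)\in W_F$ to each point $x$ of each cell, of whatever dimension. The Hilbert space ${\cal H}$ consists of the periodic states with finite norm $\|f\|^2=\sum_F\int_F\|f(x)\|^2dx$, taken over one period. On the cells of dimension $N$, $f$ is the usual scalar wave-function.

Let $C$ be a cluster of $F$, and $S$ a part of it. There are two adjacent cells $F^\pm$ on which $C$ has split, with $S$ just to the right ($+$) or left ($-$) of $S'$. Write $f_S^\pm$ for the boundary values of $f$ on $F$ taken from these cells. Let ${\cal D}$ be the set of periodic states that are smooth on each cell up to its boundary and satisfy, for all $F$, $C$ and $S$,
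\begin{equation}
f_S^+-f_S^-=-i\,m_{S|S'}\,R_Sf .
\label{jump}
\end{equation}
The discontinuity at a collision is thus tied to the amplitude of the merged cluster. This is an interior-boundary condition in the sense of \cite{TT}. For $j\in C$ define
\begin{equation}
U_jf=(V_j-V_C)f-i\sum_{S\ni j}\frac{\kappa_S^+f_S^+-\kappa_S^-f_S^-}{m_S}.
\label{U}
\end{equation}
By (\ref{p1}), (\ref{p2}) and (\ref{jump}), this lies in $W_F$. The Hamiltonian $H$ is defined by the energy
\begin{equation}
{\cal E}[f]=\sum_F\int_F\Big[\sum_C\frac1{2m_C}\Big\|\frac{\partial f}{\partial X_C}\Big\|^2+\frac12\sum_{j=1}^Nm_j\|U_jf\|^2\Big]dx,\qquad f\in{\cal D}.
\label{energy}
\end{equation}
We show below that this form is closable, so that it determines a self-adjoint operator. Its first term is the free kinetic energy of the clusters. The second contains no derivatives and involves only values of $f$ at the collision point. It is a positive, Galilean invariant contact interaction.

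For a pair $C=\{1,2\}$, the space $W_C$ is spanned by $1/w_{12}$, with $\|1/w_{12}\|^2=m_{1|2}/2g_{12}$. Writing $f^\pm$ for the two boundary values, one finds
\[
m_1U_1f=-m_2U_2f=\frac{g_{12}(f^++f^-)}{w_{12}}.
\]
The contact energy is therefore $g_{12}|(f^++f^-)/2|^2$. The even wave feels the delta-function, and the odd wave is coupled to a molecule by (\ref{jump}). For any $N$, on smooth states with no cluster components, ${\cal E}$ is exactly the energy of (\ref{delta}). By the min-max principle, the ordered levels found below are thus lower bounds for those of (\ref{delta}).

We now write down the Bethe ansatz. For $V\in\mathbb R^N$ put $\langle V,x\rangle=\sum_jm_jV_jx_j$ and $t_{jl}=(w_{jl}-ig_{jl})/(w_{jl}+ig_{jl})$. Define
\begin{equation}
c_F(V)=\prod_{j<l}c_{jl},\qquad
c_{jl}=\begin{cases}t_{jl}^{\,p},&\nu_{jl}=p+\frac12,\\[2pt]
t_{jl}^{\,p}\,w_{jl}/(w_{jl}-ig_{jl}),&\nu_{jl}=p.\end{cases}
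\end{equation}
For $r\in W_F$, the product $\bar c_F\,r$ is regular and bounded for real $V$. So there is a unique $\psi_V(x)\in W_F$ such that
\begin{equation}
(\psi_V(x),r)=\overline{c_F(V)}\,e^{-i\langle V,x\rangle}\,r(V)\qquad\text{for all }r\in W_F .
\label{wave}
\end{equation}
Where no particles coincide, $\psi_V$ is the single plane wave $c_Fe^{i\langle V,x\rangle}$, which gains a factor $t_{jl}$ each time $j$ passes $l$ from left to right. Comparing adjacent cells gives
\begin{equation}
\bar c_{F^\pm}=\bar c_F\,\kappa_S^\pm .
\label{adjacent}
\end{equation}
With (\ref{p3}) it follows that, for every $\xi\in W_{F^\pm}$,
\[
\big((\psi_V)_S^+-(\psi_V)_S^-,\xi\big)=\big(\psi_V,(\kappa_S^+-\kappa_S^-)\xi\big)=i\,m_{S|S'}(R_S\psi_V,\xi).
\]
The scalar product is antilinear in its first argument, so $\psi_V$ satisfies (\ref{jump}).

The shift $x_j\to x_j+L$ multiplies $\psi_V$ by $e^{im_jV_jL}\prod_{l\ne j}t_{jl}=(-1)^{N-1}e^{iQ_j(V)}$, where
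\[
Q_j(V)=m_jLV_j+\sum_{l\neq j}\theta_{jl}(V_j-V_l),\qquad\theta_{jl}(w)=2\tan^{-1}(w/g_{jl}).
\]
Hence $\psi_V\in{\cal D}$ exactly when $V$ obeys the secular equation
\begin{equation}
m_jLV_j+2\sum_{l\ne j}\tan^{-1}\frac{V_j-V_l}{g_{jl}}=2\pi I_j,\qquad I_j\in\mathbb Z+\tfrac{N-1}2 .
\label{secular}
\end{equation}
As in \cite{YY}, $Q$ is the gradient of a uniformly convex function, since the symmetric matrix $G_{jl}=\partial Q_j/\partial V_l$ satisfies $G\ge L\,{\rm diag}(m_j)$. So $Q$ is a diffeomorphism of $\mathbb R^N$, and every choice of the $I_j$ gives exactly one real solution. We call these solutions roots.

To prove completeness we first leave $V$ unrestricted and work on all of $\mathbb R^N$. Call $h$ a test state if it vanishes on all but finitely many cells and, on each of these, is smooth with compact support in the cell. Condition (\ref{jump}) is not required of it. Put $\hat h(V)=\sum_F\int_F(\psi_V,h)\,dx$. By (\ref{tree}) and smoothness, $|\hat h|^2$ is bounded by a finite sum of functions of the form
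\begin{equation}
{\rm const}\prod_C\frac1{1+V_C^2}\prod_{(jl)\in T}\frac1{1+w_{jl}^2},
\label{majorant}
\end{equation}
where $T$ consists of a spanning tree of each cluster. The $N$ linear forms occurring in (\ref{majorant}) are independent, so it is integrable. We claim that
\begin{equation}
\int\overline{\hat h}\;\hat h'\,\prod_j\frac{m_j\,dV_j}{2\pi}=\sum_F\int_F(h,h')\,dx .
\label{plancherel}
\end{equation}

It suffices to take $h=\phi(x)\,r$ on one cell $F$ and $h'=\phi'(y)\,r'$ on one cell $F'$. If $F=F'$, then $|c_F|^2$ is the weight in (\ref{product}), and (\ref{plancherel}) is Plancherel's theorem in the variables $X_C$. If $F\ne F'$ we shift the contour, as is done for equal masses in \cite{GaudinBook,HO}. Enclose the two supports in compact convex subsets of $F$ and $F'$. Let $\eta=x^0-y^0$ join their closest points in the metric $\langle\cdot,\cdot\rangle$. Then $\langle\eta,x-y\rangle\ge\langle\eta,\eta\rangle>0$ on the supports. The integrand of (\ref{plancherel}) is
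\[
\bar r\,c_F\;r'\,\bar c_{F'}\iint\bar\phi(x)\phi'(y)\,e^{i\langle V,x-y\rangle}\,dx\,dy .
\]
Its rational prefactor is a polynomial times
\[
\prod_{j<l}(w_{jl}-ig_{jl})^{\lfloor\nu-1/2\rfloor-\lfloor\nu'\rfloor}\,(w_{jl}+ig_{jl})^{\lfloor\nu'-1/2\rfloor-\lfloor\nu\rfloor},
\]
where $\nu$ and $\nu'$ are the values of $\nu_{jl}$ on $F$ and $F'$.

Consider this product along a line $V+\zeta\eta$. If $\nu>\nu'$, the first exponent is nonnegative and $\eta_j>\eta_l$. If $\nu<\nu'$, the second exponent is nonnegative and $\eta_j<\eta_l$. If $\nu=\nu'$ is an integer, then $\eta_j=\eta_l$. If $\nu=\nu'$ is a half-integer, the factor is $1$. In no case is there a pole with ${\rm Im}\,\zeta\ge0$. The prefactor is rational and bounded for real $\zeta$, so it is bounded in that half-plane. The whole integrand is therefore analytic there and is $O(e^{-\langle\eta,\eta\rangle{\rm Im}\,\zeta})$. On almost every line it is integrable. Its integral then vanishes, as one sees by inserting $1/(1-i\delta\zeta)$, closing the contour and letting $\delta\to0^+$. This proves (\ref{plancherel}).

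We pass to the circle by Poisson summation in the variables $Q_j$. Let $f$ be periodic, smooth on each cell and zero near its boundary. Such states are dense in ${\cal H}$. Choose a smooth, compactly supported $\chi$ with $\sum_{\ell\in\mathbb Z^N}\chi(x+\ell L)=1$. Then $h=\chi f$ is a test state, and $\hat h(V)=(\psi_V,f)$ at every root. Put
\[
{\cal N}(V)=\frac{\det G(V)}{\prod_jm_j}\ge L^N,\qquad
\Theta(\varphi)=\sum_{I}\frac{|\hat h(V)|^2}{{\cal N}(V)}\bigg|_{Q(V)=2\pi I+\varphi},
\]
with $I$ running over the lattice in (\ref{secular}). The differences $Q_j-m_jLV_j$ are bounded, and a bounded shift of $V$ changes (\ref{majorant}) by a bounded factor. So the series converges uniformly, and $\Theta$ is continuous and $2\pi$-periodic.

The transform of $h(\cdot-\ell L)$ is $e^{-i\ell\cdot\varphi}\hat h$. Changing variables from $Q$ to $V$ and using (\ref{plancherel}), we find that the Fourier coefficients of $\Theta$ are the scalar products of $h$ with $h(\cdot-\ell L)$ on $\mathbb R^N$. Only finitely many are nonzero, and their sum is $\|f\|^2$. Setting $\varphi=0$ gives
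\begin{equation}
\|f\|^2=\sum_{\rm roots}\frac{|(\psi_V,f)|^2}{{\cal N}(V)} .
\label{parseval}
\end{equation}
By continuity this holds for all $f\in{\cal H}$. The $\psi_V$ are thus complete, and ${\cal D}$ is dense.

It remains to show that they are eigenfunctions. On ${\cal D}$ define the local operators
\begin{equation}
\hat V_jf=-\frac{i}{m_C}\frac{\partial f}{\partial X_C}+U_jf\qquad(j\in C).
\end{equation}
Let $V$ be a root and $f\in{\cal D}$. In $V_j(\psi_V,f)$ write, on each cell, $V_j=V_C+(V_j-V_C)$, and use $V_Ce^{-i\langle V,x\rangle}=(i/m_C)\,\partial e^{-i\langle V,x\rangle}/\partial X_C$. Integration by parts gives the derivative term of $\hat V_j$. It also gives boundary terms wherever the cluster containing $j$ meets a neighbour. We collect these on the cell $F$ where the two have merged. If $S$ is the cluster that contained $j$, the two sides contribute
\[
-\frac i{m_S}\big(\bar c_{F^+}f_S^+-\bar c_{F^-}f_S^-\big)e^{-i\langle V,x\rangle}.
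\]
By (\ref{adjacent}), these terms and the term with $V_j-V_C$ add up to $(\psi_V(x),U_jf(x))$. Therefore
\begin{equation}
(\psi_V,\hat V_jf)=V_j\,(\psi_V,f).
\label{intertwine}
\end{equation}

By (\ref{parseval}) and (\ref{intertwine}), $\hat V_j$ is symmetric on ${\cal D}$. Since $\psi_V\in{\cal D}$ and ${\cal D}$ is dense, (\ref{intertwine}) now gives $\hat V_j\psi_V=V_j\psi_V$. Waves with different roots are thus orthogonal, and (\ref{parseval}) fixes their norms. Next, $\sum_{j\in C}m_jU_jf=0$, because the terms of $S$ and $S'$ in (\ref{U}) cancel. Consequently
\[
{\cal E}[f]=\frac12\sum_jm_j\|\hat V_jf\|^2=\sum_{\rm roots}\Big(\frac12\sum_jm_jV_j^2\Big)\frac{|(\psi_V,f)|^2}{{\cal N}(V)} .
\]
The right side is the closed form of an operator diagonal in the $\psi_V$. Their finite combinations lie in ${\cal D}$ and are a core for it. So it is the closure of ${\cal E}$, and we have proved the main result.

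\emph{For all positive masses and couplings, the waves (\ref{wave}), one for each set of quantum numbers in (\ref{secular}), form an orthogonal basis of ${\cal H}$. They satisfy}
\begin{equation}
H\psi_V=\frac12\sum_jm_jV_j^2\;\psi_V,\qquad\|\psi_V\|^2=\frac{\det G(V)}{\prod_jm_j},
\label{main}
\end{equation}
\emph{and have total momentum $K=\sum_jm_jV_j=(2\pi/L)\sum_jI_j$.} The norm has the form found for the Bose gas by Gaudin and Korepin \cite{GaudinBook,Korepin}.

Suppose now that the particles fall into species of identical bosons, with masses and couplings depending only on the species. A permutation within the species acts on a state by relabelling the $x_j$ and the $V_j$ together. The definitions of ${\cal H}$, ${\cal D}$ and $\hat V_j$ do not use the order of the labels. So the permutation is unitary, commutes with $H$, and maps $\psi_V$ to a multiple of the wave with permuted root. If $V_j=V_l$ for two identical particles, then $t_{jl}=-1$. The wave is then odd under their exchange, and symmetrization removes it. Otherwise the permuted waves are mutually orthogonal, and their symmetrization is nonzero. Within a species, the left side of (\ref{secular}) is one increasing function evaluated at $V_j$, so $V_j=V_l$ is equivalent to $I_j=I_l$. \emph{The bosonic eigenstates are therefore labelled, exactly once each, by quantum numbers that increase strictly within every species.}

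Bose symmetry also removes many cluster states. For a cluster of $n\ge2$ identical bosons and a symmetric $r\in W_C$, the polynomial $r\prod_{j<l}w_{jl}$ is antisymmetric and has degree less than $\binom n2$. Hence $r=0$. For a single species our model is thus exactly that of Lieb and Liniger \cite{LL}.

Take next the setting of \cite{LM}. There are $M=N-1$ bosons of unit mass with mutual coupling $u$, and an impurity, labelled $0$, with mass $\mu$ and coupling $v$. For a cluster made of the impurity and a set $B$ of $n$ bosons, the degree of $r\prod_{j<l}w_{jl}$ is at most $\binom n2$. The only symmetric state is therefore $r_B=\prod_{j\in B}1/w_j$, where $w_j=V_j-V_0$. On the corresponding cells we write $f=\phi_nr_B$, and we put $\omega_n=\|r_B\|^2$.

To evaluate (\ref{energy}), let $\xi_j=R_{\{j\}}r_B=w_jr_B$ and $\kappa_j^\pm=\kappa_{\{j\}}^\pm$, and define the elements of $W_C$
\[
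\alpha_j=\frac{\kappa_j^+-\kappa_j^-}{2i}\,\xi_j,\qquad
\beta_j=\Big(\frac{\kappa_j^++\kappa_j^-}2-1\Big)\xi_j .
\]
Here $\kappa_j^\pm\xi_j=(w_j\pm iv)\,p_j^\pm r_B$, with $p_j^\pm=\prod_{l\in B\setminus j}(1\pm iu/w_{jl})$. Expand the partial fraction formula
\[
\prod_{j\in B}\Big(1\pm\frac{iu}{\zeta-w_j}\Big)=1\pm iu\sum_{j\in B}\frac{p_j^\pm}{\zeta-w_j}
\]
in powers of $1/\zeta$. With $s_k=\sum_jw_j^k$ this gives
\[
\sum_jp_j^\pm=n,\qquad\sum_jw_jp_j^\pm=s_1\pm i\tbinom n2u,\qquad\sum_jw_j^2p_j^\pm=s_2\pm i(n-1)us_1-\tbinom n3u^2 .
\]
It follows that
\begin{equation}
\sum_j\alpha_j=nb_nr_B,\qquad\sum_j\beta_j=0,\qquad\sum_jw_j\beta_j=-2e_nr_B,
\label{sums}
\end{equation}
where $b_n=v+(n-1)u/2$ and $2e_n=\binom n3u^2+\binom n2uv$.

Let $\mu_n=(\mu+n-1)/(\mu+n)$ be the reduced mass for splitting off one boson. Apply (\ref{p3}) first with $r=r_B$, summing over $j$, and then with $r=\alpha_j$. We obtain
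\[
\omega_n=\frac{\mu_n\omega_{n-1}}{2b_n},\qquad\|\alpha_j\|^2=\frac{\mu_n}2\,[v+(n-1)u]\,\omega_{n-1}.
\]
The functions $\alpha_j$ and $\beta_j$ have opposite parity under $V\to-V$, so they are orthogonal. In the variable $\tau$ used for (\ref{p3}), $\bar\beta_j/\kappa_j^\mp$ is $O(\tau^{-2})$ and has poles on one side of the real axis only. So the weighted integral of $\bar\beta_j\kappa_j^\pm\xi_j$, which converges absolutely, is zero. Thus $\|\beta_j\|^2$ is minus the weighted integral of $\bar\beta_jw_jr_B$, and (\ref{sums}) gives $\sum_j\|\beta_j\|^2=2e_n\omega_n$.

Write $[\phi]$ and $\{\phi\}$ for the jump (right minus left) and the mean value as a boson crosses the impurity. Only splittings that detach one boson contribute to (\ref{U}). Condition (\ref{jump}) reads $[\phi_{n-1}]=-i\mu_n\phi_n$, and we find
\[
Y_j:=U_jf-U_0f=\frac2{\mu_n}\{\phi_{n-1}\}\,\alpha_j-\phi_n\beta_j .
\]
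Since $\sum_{j\in C}m_jU_jf=0$, the contact energy on the cell is
\[
\frac12\sum_{j\in B}\|Y_j\|^2-\frac{\|\sum_{j\in B}Y_j\|^2}{2(\mu+n)}
=\frac{n\omega_{n-1}}{\mu_n}\Big[v+(n-1)u-\frac{nb_n}{\mu+n}\Big]\,|\{\phi_{n-1}\}|^2+e_n\omega_n|\phi_n|^2 .
\]
The only other contact terms come from a collision of two free bosons, where $f$ is continuous and feels the delta-function of strength $u$.

Finally set $\Phi_n=(-i)^n[\binom Mn\omega_n]^{1/2}\phi_n$. A state is then a list of functions $\Phi_n(X;x_1,\dots,x_{M-n})$, $0\le n\le M$, symmetric in the $x_j$, with norm squared $\sum_n\int|\Phi_n|^2$. The Hamiltonian is given by
\begin{gather}
{\cal E}=\sum_{n=0}^M\int\Big[\frac{|\partial_X\Phi_n|^2}{2(\mu+n)}+\frac12\sum_j|\partial_j\Phi_n|^2
+\Big(e_n+u\sum_{j<l}\delta(x_j-x_l)\Big)|\Phi_n|^2+v_n\sum_j\delta(x_j-X)\,|\{\Phi_n\}|^2\Big],\label{impE}\\
\sqrt{M-n}\;[\Phi_n]=\gamma_n\Phi_{n+1},\qquad
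\gamma_n=\Big[(n+1)(2v+nu)\frac{\mu+n}{\mu+n+1}\Big]^{1/2},\\
v_n=\frac{\mu v+nu\,[\mu+(n+1)/2]}{\mu+n},\qquad e_n=\frac{n(n-1)\,u\,[3v+(n-2)u]}{12}.\label{impP}
\end{gather}
It describes an impurity that can carry $n$ bosons, and then has mass $\mu+n$, internal energy $e_n$ and coupling $v_n$. Put $k_j=V_j$ and $\lambda=\mu V_0$. The boson equations in (\ref{secular}) become the secular equation of \cite{LM}, and the impurity equation becomes the quantization of $K$. \emph{That equation therefore gives the exact and complete spectrum of (\ref{impE})--(\ref{impP}), for all $\mu,u,v>0$.}

We turn to the thermodynamic limit. Let there be finitely many host species $a$, with $N_a=n_aL$ bosons each at fixed densities $n_a>0$, and a fixed number of impurities $i$. Sums over $a$ and $b$ below run over the hosts. On $\bigoplus_aL^2(-n_a/2,n_a/2)$ consider the map
\[
({\cal A}V)_a(z)=m_aV_a(z)+\sum_b\int\theta_{ab}\big(V_a(z)-V_b(z')\big)\,dz' .
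\]
It is Lipschitz. Since $\theta_{ab}=\theta_{ba}$ is odd and increasing,
\begin{equation}
({\cal A}V-{\cal A}V',V-V')\ge\min_am_a\;\|V-V'\|^2 .
\label{monotone}
\end{equation}
So $V\mapsto V-\delta({\cal A}V-2\pi z)$ is a contraction for small $\delta>0$. The equation ${\cal A}V=2\pi z$ thus has a unique solution, which is odd. For a host or an impurity $c$, define
\[
2\pi z_c(k)=m_ck+\sum_b\int\theta_{cb}\big(k-V_b(z')\big)\,dz' .
\]
This function is smooth and strictly increasing, and $V_a(z)$ is the inverse of $z_a$. With $q_a=V_a(n_a/2)$, $\rho_a=z_a'$ and $\Lambda_{ab}=\theta_{ab}'/2\pi$, we obtain
\begin{equation}
\rho_a(k)=\frac{m_a}{2\pi}+\sum_b\int_{-q_b}^{q_b}\Lambda_{ab}(k-k')\rho_b(k')\,dk',\qquad\int_{-q_a}^{q_a}\rho_a\,dk=n_a .
\label{rho}
\end{equation}
We shall see that the ground state energy per length tends to
\begin{equation}
e=\sum_a\int_{-q_a}^{q_a}\frac{m_ak^2}2\rho_a(k)\,dk .
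\end{equation}

We need the dressed energies, in the manner of \cite{YY}. The integral operator $\Lambda$ in (\ref{rho}) preserves positivity, and $\Lambda\rho\le(1-\delta)\rho$ on the intervals for some $\delta>0$. Hence $y_c=m_ck+(\Lambda y)_c$ is solved by a convergent Neumann series. The same equation extends $y_c$ to all real $k$ and to the impurities. Each $y_c$ is odd, and it is positive for $k>0$ because $\Lambda_{cb}(k-k')\ge\Lambda_{cb}(k+k')$ when $k,k'\ge0$. For a host put $\varepsilon_a(k)=\int_{q_a}^ky_a$. This vanishes at $\pm q_a$, so differentiation shows that
\begin{equation}
\varepsilon_c(k)=\frac{m_ck^2}2-h_c+\sum_b\int_{-q_b}^{q_b}\Lambda_{cb}(k-k')\varepsilon_b(k')\,dk'
\label{dressed}
\end{equation}
for $c=a$, with a constant $h_a$. For an impurity we define $\varepsilon_i$ by (\ref{dressed}) with $h_i=0$, so that $\varepsilon_i'=y_i$. All the $\varepsilon_c$ are even and increase with $|k|$, and $\varepsilon_a$ is negative exactly on $(-q_a,q_a)$. Combining (\ref{rho}) and (\ref{dressed}) gives
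\[
e=\sum_ah_an_a+\sum_a\frac{m_a}{2\pi}\int_{-q_a}^{q_a}\varepsilon_a\,dk .
\]

Now take any bosonic eigenstate, of energy $E$. Its counting functions are $2\pi Z_a(k)=m_aLk+\sum_j\theta_{aj}(k-V_j)$, where $j$ runs over all particles. The velocities of species $a$ occupy distinct points among those with $Z_a(k)\in\mathbb Z+\frac{N-1}2$. The unoccupied points are holes. Eliminating each $m_jV_j^2/2$ by (\ref{dressed}), we obtain exactly
\[
E-Le=\sum_j\varepsilon_j(V_j)-\sum_a\int_{-q_a}^{q_a}\varepsilon_a\,dZ_a .
\]
We have $Z_a'\ge m_aL/2\pi$ and $|Z_a''|\le Z_a'/\min g_{jl}$. So $\min(\varepsilon_a,0)$, as a function of $Z_a$, has a derivative of total variation $O(1/L)$. The error of the trapezoidal rule with unit step is at most one eighth of this variation. Each integral therefore equals the sum of $\varepsilon_a$ over the velocities and holes in $(-q_a,q_a)$, up to $O(1/L)$. Hence
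\begin{equation}
E=Le+\sum_i\varepsilon_i(V_i)+\sum_a\Big[\sum_{j\in a,\;|V_j|\ge q_a}\varepsilon_a(V_j)+\sum_{{\rm holes}\;|k|<q_a}|\varepsilon_a(k)|\Big]+O(1/L),
\label{spectrum}
\end{equation}
\emph{uniformly over all eigenstates.} The terms in the bracket are nonnegative.

Choose the quantum numbers of each host to be consecutive and centred within $\frac12$ of zero, and leave those of the impurities arbitrary. Arrange the host velocities as step functions $V^L_a(z)$ with steps of length $1/L$. Then (\ref{secular}) reads ${\cal A}V^L=2\pi z+O(1/L)$, and (\ref{monotone}) gives $\|V^L-V\|=O(1/L)$. It follows that $Z_a(k)=Lz_a(k)+O(1)$ uniformly in $k$, and that $z_i(V_i)=I_i/L+O(1/L)$. In particular $Z_a(\pm q_a)=\pm N_a/2+O(1)$. So the bracket in (\ref{spectrum}) has a bounded number of terms, each within $O(1/L)$ of $\pm q_a$, and it is itself $O(1/L)$. Taking $|I_i|\le\frac12$ gives $V_i=O(1/L)$. Since $\varepsilon_i$ is least at zero, the ground state energy is
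\begin{equation}
E_0=Le+\sum_i\varepsilon_i(0)+O(1/L).
\end{equation}

For one impurity in one host of density $n_1$, the states with consecutive host quantum numbers form a branch labelled by the impurity velocity $V_0$. Those numbers are centred at $\pm\frac12$. Dropping the host index, the limiting energy and momentum of the branch are
\begin{equation}
E-Le=\frac{\mu V_0^2}2+\frac1\pi\int_{-q}^q\frac{v\,\varepsilon(k)\,dk}{v^2+(V_0-k)^2},\qquad
K=\pm\pi n_1+\mu V_0+2\int_{-q}^q\rho(k)\tan^{-1}\frac{V_0-k}v\,dk .
\label{polaron}
\end{equation}
This is the exact dispersion for every $\mu,u,v>0$. In the hard-core limit $u\to\infty$ of these formulas, $\rho=1/2\pi$, $q=\pi n_1$ and $\varepsilon=(k^2-q^2)/2$. The effective mass at the bottom of the branch is then
\begin{equation}
m^*=\frac{\big[\mu+\frac2\pi\tan^{-1}(q/v)\big]^2}{\mu+\frac2\pi\big[\tan^{-1}(q/v)-qv/(q^2+v^2)\big]} .
\end{equation}
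At $\mu=0$ this is McGuire's effective mass \cite{McG65} for an equal-mass impurity with a delta-function of strength $2v$. That is as expected, because a massless impurity carrying one boson has the mass of a host particle.

\end{document}
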